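\documentclass[12pt]{amsart}
\usepackage[a4paper,hmargin=2cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Num}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\detp}{\operatorname{det}_{+}}
\newcommand{\xip}{\boldsymbol{\xi}'}
\newcommand{\xipp}{\boldsymbol{\xi}''}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Matching moments for local maxima]{A short proof of matching moments for local maxima of mixed $p$-spin Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
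Belius and Schmidt proved that in every spherical mixed $p$-spin model the second moment and the squared mean of the number of local maxima with prescribed radial derivative have the same exponential rate, throughout the range of non-negative complexity. We give a short, self-contained proof.

The difficult part of their argument is an algebraic inequality for the mixture. We rewrite it so that it follows from two applications of $A+B\ge2\sqrt{AB}$. We also obtain the required two point Kac-Rice bound directly, without computing the conditional law of the pair of Hessians.
\end{abstract}

\maketitle

\section{Introduction}

The Hamiltonian of a spherical mixed $p$-spin model is a smooth isotropic Gaussian function on a sphere of high dimension. Its mean number of local maxima can be computed with the Kac-Rice formula, and the usual test of whether this mean is typical is to compare it with the second moment. Belius and Schmidt \cite{BS22} discovered that, if local maxima are sorted by their radial derivative, the two moments agree on exponential scale for every mixture. Their proof rests on a long chain of inequalities, found with the help of numerics and computer algebra. In this paper we replace that chain by a few lines.

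We first fix the setting. A mixture is a non-zero power series $\xi(t)=\sum_{p\ge2}a_pt^p$ with $a_p\ge0$ and radius of convergence larger than $1$. Let $H_N$ be the smooth centered Gaussian field with covariance
$$\E[H_N(\sigma)H_N(\tau)]=N\xi(\sigma\cdot\tau)$$
on a neighborhood of the closed unit ball of $\R^N$. For $D\subset\R$ let $\Num(D)$ count the local maxima of the restriction of $H_N$ to the unit sphere $S_{N-1}$ at which the radial derivative satisfies $\frac1N\partial_rH_N\in D$. With $\xip=\xi'(1)$ and $\xipp=\xi''(1)\ge\xip$ put
$$I(x)=\frac12\ln\frac{\xipp}{\xip}-\frac{x^2}{4\xipp}\,\frac{\xipp-\xip}{\xipp+\xip}+\Omega\Big(\frac{x}{\sqrt{2\xipp}}\Big),$$
where $\Omega(y)=-\infty$ for $y<\sqrt2$, and for $y\ge\sqrt2$
$$\Omega(y)=-\frac y2\sqrt{y^2-2}+\ln\frac{y+\sqrt{y^2-2}}{\sqrt2}=-\int_{\sqrt2}^y\sqrt{t^2-2}\,dt .$$
Thus $I=-\infty$ to the left of $r_\infty=2\sqrt{\xipp}$. On $[r_\infty,\infty)$ the function $I$ is continuous and decreases strictly to $-\infty$. Moreover $I(r_\infty)=s-\tanh s\ge0$ for $s=\frac12\ln(\xipp/\xip)$, so $I$ has a unique zero $r_0\ge r_\infty$.

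\begin{theorem}[Matching moments, {\cite[Theorem 1.1]{BS22}}]\label{thm:main}
For every mixture, every $x\in[r_\infty,r_0]$ and every $\varepsilon>0$,
\begin{equation}\label{eq:match}
\lim_{N\to\infty}\Big(\frac1N\ln\E\big[\Num([x-\varepsilon,x+\varepsilon])^2\big]-\frac2N\ln\E\big[\Num([x-\varepsilon,x+\varepsilon])\big]\Big)=0
\end{equation}
and
\begin{equation}\label{eq:none}
\lim_{N\to\infty}\P\big(\Num((-\infty,r_\infty-\varepsilon]\cup[r_0+\varepsilon,\infty))=0\big)=1 .
\end{equation}
\end{theorem}

In \cite{BS22} both statements carry an outer limit $\varepsilon\searrow0$, which we shall not need.

As in \cite{BS22}, we bound the complexity of pairs of local maxima with overlap $\alpha$ by a function $S(x,\alpha)$ and compare this function with $2I(x)$. The main new step is the identity \eqref{eq:identity} for the conditional variance that enters $S$. In this form the central inequality \eqref{eq:key}, which is the object of \cite[Lemmata 3.5--3.9]{BS22}, is a consequence of the arithmetic-geometric mean inequality. The Kac-Rice part also becomes short if one uses that the Hessian at a local maximum is definite. Its determinant is then at most one diagonal entry times the complementary minor, and the GOE block in that minor is independent of the conditioning.

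The use of random matrices in Kac-Rice computations of complexity goes back to \cite{Fyo04,ABC13}, and the first moment for mixed models is due to \cite{AB13}. The second moment was studied for pure models in \cite{Sub17,SZ21}. The two point bound for general mixtures on which \cite{BS22} builds is from \cite{BSZ20}; see \cite{Sub26} for a survey. None of the results of these papers is used below, but several ideas are borrowed. From \cite{BS22} we take the reduction to \eqref{eq:key} (see Remark \ref{rem:compare}) and the idea of discarding negative overlaps by positive definiteness, which we implement with the bound of Welch \cite{Wel74}. Hadamard's and H\"older's inequalities were applied to nearby pairs of maxima in fixed dimension by Aza\"is and Delmas \cite{AD22}. Estimating a determinant through the concentration of a truncated logarithm is standard, see \cite{GZ00,BBM22}.

The paper is organized as follows. Section \ref{sec:moments} derives the one and two point estimates from the Kac-Rice formula and textbook facts on the GOE. Section \ref{sec:max} proves the inequality for $S$, and needs only the definitions \eqref{eq:I}--\eqref{eq:S}. Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

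\section{Annealed one and two point complexities}\label{sec:moments}

Dividing $H_N$ and $x$ by $\sqrt{\xip}$, we assume from now on that $\xip=1$, and we write $m=\xipp$. Then $r_\infty=2\sqrt m$ and
\begin{equation}\label{eq:I}
I(x)=\frac12\ln m-\frac{m-1}{4m(m+1)}\,x^2+\Omega\Big(\frac x{\sqrt{2m}}\Big).
\end{equation}
Let $K\ge1$ be a random variable with $\P(K=p-1)=pa_p$. For $\alpha\in[0,1]$ we have
\begin{equation}\label{eq:uv}
u:=\xi'(\alpha)=\E[\alpha^K]\le\alpha,\qquad v:=\xi''(\alpha)=\E[K\alpha^{K-1}],\qquad m=\E[K].
\end{equation}
In particular $m>1$ unless $\xi$ is quadratic. For $\alpha\in[0,1)$ define
\begin{equation}\label{eq:gV}
g=\frac{1-u^2}{1-\alpha^2}\ge1,\qquad V=1+m+\frac{(\alpha-u)(u+\alpha v)}{1-\alpha u+(1-\alpha^2)v}\ge1+m,
\end{equation}
and
\begin{equation}\label{eq:S}
S(x,\alpha)=2I(x)-\frac12\ln g+x^2\Big(\frac1{1+m}-\frac1V\Big).
\end{equation}
This is the two point function of \cite{BS22}, whose $Q(\alpha)$ equals $1-2m/V$.

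We call $\limsup_N\frac1N\ln c_N$ the \emph{rate} of a sequence $c_N\ge0$, and write $I_D=\sup_DI$ and $a_+=\max(a,0)$. Let $\Num_2(D)$ be the number of ordered pairs $(\sigma,\tau)$ of points counted by $\Num(D)$ with $0<\sigma\cdot\tau<1$. The two results of this section are the following.

\begin{lemma}[First moment]\label{lem:first}
For any closed interval $D$, bounded or not, $\E[\Num(D)]$ has rate at most $I_D$. If the interior of $D$ meets $(r_\infty,\infty)$, then $\frac1N\ln\E[\Num(D)]\to I_D$.
\end{lemma}

\begin{lemma}[Pairs with positive overlap]\label{lem:second}
If $m>1$ and $a<b$, then $\E[\Num_2([a,b])]$ has rate at most
$$\sup_{0<\alpha<1}S(b,\alpha)+b^2-a_+^2 .$$
\end{lemma}

The proofs require three standard preparations. For a symmetric matrix $M$ with eigenvalues $\lambda_i$ let $\detp M=\prod_i(\lambda_i)_+$. Note that $\detp(x-M)$ is non-decreasing in $x\in\R$.

\medskip\noindent\emph{The Kac-Rice formula.}
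Let $X$ be a smooth Gaussian field on a Riemannian manifold such that each $\nabla X(t)$ is non-degenerate, with density $p_t$. Let $Y$ be a continuous vector valued field, jointly Gaussian with $X$. Then almost surely $X$ has no degenerate critical point, and for Borel sets $B$
\begin{equation}\label{eq:KR}
\begin{aligned}
&\E\,\#\{\text{local maxima $t$ of $X$ with }Y(t)\in B\}\\
&\qquad=\int p_t(0)\,\E\big[\detp(-\nabla^2X(t))\one_{\{Y(t)\in B\}}\,\big|\,\nabla X(t)=0\big]\,dt .
\end{aligned}
\end{equation}
This is \cite[Theorem 6.4 and Proposition 6.5]{AW09}, applied in charts. The formula is stated there for bounded continuous weights. It extends to indicators because both sides are measures in the value of $(Y,\nabla^2X)$.

\medskip\noindent\emph{Derivatives normal to a subspace.}
Put $h=H_N/N$ and $R=\partial_rh$. On the sphere $R$ has variance $(1+m)/N$. Let $G_n$ denote a symmetric $n\times n$ matrix whose entries with $i\le j$ are independent centered Gaussians of variance $m(1+\delta_{ij})/N$. Let $P$ be the span of $e_1,\dots,e_d$, where $d\in\{1,2\}$. For $i,j>d$,
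$$N\,\E[\partial_ih(\sigma)h(\rho)]=\xi'(\sigma\cdot\rho)\rho_i,\qquad N\,\E[\partial_i\partial_jh(\sigma)h(\rho)]=\xi''(\sigma\cdot\rho)\rho_i\rho_j .$$
Differentiating up to twice in $\rho$ and then taking $\sigma,\rho\in P$, we read off the following.
\begin{itemize}
\item[(i)] The restrictions to $P$ of $h$, of $(\partial_ih)_{i>d}$ and of $(\partial_i\partial_jh)_{i,j>d}$ are independent.
\item[(ii)] $N\,\E[\partial_ih(\sigma)\partial_jh(\tau)]=\xi'(\sigma\cdot\tau)\delta_{ij}$ for unit vectors $\sigma,\tau\in P$ and $i,j>d$.
\item[(iii)] For a unit vector $\sigma\in P$, the matrix $G(\sigma)=(\partial_i\partial_jh(\sigma))_{i,j>d}$ has the law of $G_{N-d}$.
\end{itemize}
The block of the spherical Hessian of $h$ at $\sigma$ that corresponds to $P^\perp$ is $G(\sigma)-R(\sigma)$.

\medskip\noindent\emph{Determinants.}
Let $\mu$ be the semicircle law on $[-r_\infty,r_\infty]$ and $\Phi(x)=\int\ln\big((x-\lambda)_+\big)\,\mu(d\lambda)$. Then $\Phi=-\infty$ to the left of $r_\infty$. To the right of it $\Phi'(x)=(x-\sqrt{x^2-4m})/(2m)$, and $\Phi(x)-\ln x\to0$ as $x\to\infty$. Comparing with \eqref{eq:I} gives
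\begin{equation}\label{eq:IPhi}
I(x)=\frac12+\Phi(x)-\frac{x^2}{2(1+m)},\qquad S(x,\alpha)=1+2\Phi(x)-\frac12\ln g-\frac{x^2}V .
\end{equation}

\begin{lemma}\label{lem:det}
Let $n=N-1$ or $n=N-2$. For every $x\in\R$ the rate of $\E[\detp(x-G_n)^2]$ is at most $2\Phi(x)$. For $x>r_\infty$ we have $\E[\detp(x-G_n)]\ge e^{N\Phi(x)+o(N)}$.
\end{lemma}

\begin{proof}
Fix $\delta>0$, and set $\psi(\lambda)=\ln\max(x-\lambda,\delta)$ and $F=\tr\psi(G_n)$. Then $\detp(x-G_n)\le e^F$, with equality if $\lambda_{\max}(G_n)\le x-\delta$. By the Hoffman-Wielandt inequality, $F$ is a $(\sqrt{2m}/\delta)$-Lipschitz function of the standardized entries. Gaussian concentration \cite[Section 2.3]{AGZ10} therefore gives
$$\E[e^{t(F-\E F)}]\le e^{mt^2/\delta^2}\qquad\text{for all }t\in\R.$$
The mean spectral measure of $G_n$ converges weakly to $\mu$ \cite[Theorem 2.1.1]{AGZ10} and has bounded second moment, so $\E F/N\to\int\psi\,d\mu$. Taking $t=2$ and then $\delta\searrow0$ proves the first claim by monotone convergence, also when $\Phi(x)=-\infty$.

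If $\delta<x-r_\infty$, the same two facts show that $F/N\to\Phi(x)$ in probability. Since $\lambda_{\max}(G_n)\to r_\infty$ in probability \cite[Theorem 2.1.22]{AGZ10}, the second claim follows.
\end{proof}

Finally, by Stirling's formula the area $\omega_N=2\pi^{N/2}/\Gamma(N/2)$ of $S_{N-1}$ equals $(2\pi e/N)^{N/2}e^{o(N)}$.

\begin{proof}[\bf Proof of Lemma \ref{lem:first}]
By \eqref{eq:KR}, isotropy and (i)--(iii) with $d=1$,
$$\E[\Num(D)]=\omega_N\Big(\frac N{2\pi}\Big)^{\frac{N-1}2}\,\E\big[\detp(R-G_{N-1})\one_{\{R\in D\}}\big],$$
where $R=R(e_1)$ is independent of $G_{N-1}$. The prefactor is $e^{N/2+o(N)}$.

For $-\infty\le a\le b<\infty$, bound the determinant on $\{a\le R\le b\}$ by $\detp(b-G_{N-1})$. Lemma \ref{lem:det}, the Gaussian tail bound and \eqref{eq:IPhi} show that this event contributes a rate of at most
$$\frac12+\Phi(b)-\frac{a_+^2}{2(1+m)}\le I(b)+b^2-a_+^2 .$$
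Hence $(-\infty,0]$ contributes the rate $-\infty$. Cutting $D\cap[0,L]$ into short intervals shows that this set contributes at most $I_D$. Since $t_+\le e^t$, we have $\E[\detp(y-G_{N-1})]\le\E[e^{\tr(y-G_{N-1})}]\le e^{Ny+m}$ for $y\ge0$. So the rate contributed by $[L,\infty)$ tends to $-\infty$ as $L\to\infty$. This proves the upper bound.

If $[a,b]\subset D$ and $r_\infty<a<b$, then by Lemma \ref{lem:det} and \eqref{eq:IPhi}
$$\E[\Num(D)]\ge e^{N/2+o(N)}\,\P(a\le R\le b)\,\E[\detp(a-G_{N-1})]\ge e^{NI(a)+o(N)} .$$
When the interior of $D$ meets $(r_\infty,\infty)$, such $a$ are dense in $D\cap[r_\infty,\infty)$. As $I$ is continuous there, the lower bound follows.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:second}]
Let $\sigma_t=e_1\cos t+e_2\sin t$, $R_t=R(\sigma_t)$ and $T_t=\frac d{dt}h(\sigma_t)$. By isotropy it suffices to consider the pairs $(\sigma_0,\sigma_\phi)$ with $0<\phi<\pi/2$, which have overlap $\alpha=\cos\phi$. Below, $c$ and $C$ denote positive constants that depend only on $\xi$.

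\smallskip\noindent\emph{Step 1: Covariances in the plane.}
Differentiating $N\,\E[h(r\sigma_s)h(r'\sigma_t)]=\xi(rr'\cos(t-s))$ gives $N\,\E[T_t^2]=1$, $\E[R_tT_t]=0$ and
\begin{gather*}
N\,\E[T_0T_\phi]=\gamma:=\alpha u-(1-\alpha^2)v,\qquad N\,\E[R_0R_\phi]=\alpha(u+\alpha v),\\
N\,\E[T_0R_\phi]=-N\,\E[R_0T_\phi]=(u+\alpha v)\sin\phi .
\end{gather*}
By \eqref{eq:uv} we have $1-\gamma\ge\sin^2\phi$. The arithmetic-geometric mean inequality gives $K\alpha^{K-1}\le\sum_{j=0}^{K-1}\alpha^{2j}$, so $(1-\alpha^2)v\le1-\E[\alpha^{2K}]<1$ for $\alpha\in(0,1]$. At $\alpha=0$ we have $v=\P(K=1)<1$, because $m>1$. By continuity $1+\gamma\ge c$ on $[0,1]$, and hence
\begin{equation}\label{eq:nondeg}
1-\gamma^2\ge c\phi^2 .
\end{equation}

Write $\E_\phi$ for the expectation given $T_0=T_\phi=0$, and let $Z=R_0+R_\phi$. The sum $T_0+T_\phi$ is independent of $(Z,T_0-T_\phi)$. Under $\E_\phi$ the variable $Z$ is therefore a centered Gaussian with variance
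$$\E[Z^2]-\frac{\E[Z(T_0-T_\phi)]^2}{\E[(T_0-T_\phi)^2]}=\frac2N\Big(1+m+\alpha(u+\alpha v)-\frac{(1-\alpha^2)(u+\alpha v)^2}{1-\gamma}\Big)=\frac{2V}N .$$
The last equality uses $\alpha(1-\gamma)-(1-\alpha^2)(u+\alpha v)=\alpha-u$.

The derivative $T_0'$ is also a centered Gaussian under $\E_\phi$. Its variance is at most the unconditional variance of $T_0'-(T_\phi-T_0)/\phi$. By Taylor's formula and stationarity this is at most $\phi^2\,\E[(T_0'')^2]=C\phi^2/N$. The same holds for $T_\phi'$. Now apply H\"older's inequality with exponents $2N$, $2N$, $\frac N{N-1}$, together with the bound $\|W\|_{2N}\le\sqrt{2N}\,\|W\|_2$ for centered Gaussian $W$. This yields
\begin{equation}\label{eq:holder}
\E_\phi\big[|T_0'T_\phi'|\one_{\{Z\ge2a\}}\big]\le C\phi^2e^{-(N-1)a_+^2/V}.
\end{equation}

\smallskip\noindent\emph{Step 2: Kac-Rice for pairs.}
The spherical gradients at $\sigma_0$ and $\sigma_\phi$ consist of $T_0,T_\phi$ and the derivatives in the directions $e_3,\dots,e_N$. By (i) and (ii) with $d=2$, and by \eqref{eq:nondeg}, they are jointly non-degenerate. Their density at zero is
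$$\Big(\frac N{2\pi}\Big)^{N-1}(1-u^2)^{-\frac{N-2}2}(1-\gamma^2)^{-\frac12}.$$
Let $M_t$ be minus the spherical Hessian of $h$ at $\sigma_t$, in the basis $\frac d{dt}\sigma_t,e_3,\dots,e_N$. Its first diagonal entry is $-T_t'$, and the complementary block is $R_t-G(\sigma_t)$. If $M_t$ is positive definite, then so is this block, and by the Schur complement formula $\det M_t\le-T_t'\det(R_t-G(\sigma_t))$. Consequently
$$\detp M_t\le|T_t'|\,\detp(b-G(\sigma_t))\qquad\text{whenever }R_t\le b .$$
By (i), the pair $(G(\sigma_0),G(\sigma_\phi))$ is independent of the collection formed by $Z$, $T_0'$, $T_\phi'$ and the two gradients. By (iii) and the Cauchy-Schwarz inequality,
$$\E\big[\detp(b-G(\sigma_0))\detp(b-G(\sigma_\phi))\big]\le\E\big[\detp(b-G_{N-2})^2\big].$$

We apply \eqref{eq:KR} to $h(\sigma)+h(\tau)$ on the open subset $\{0<\sigma\cdot\tau<1\}$ of $S_{N-1}\times S_{N-1}$. Pairs at angle $\phi$ have volume element $\omega_N\omega_{N-1}(1-\alpha^2)^{(N-2)/2}d\phi$, so
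\begin{align*}
\E[\Num_2([a,b])]\le{}&\omega_N\omega_{N-1}\Big(\frac N{2\pi}\Big)^{N-1}\E\big[\detp(b-G_{N-2})^2\big]\\
&\times\int_0^{\pi/2}g^{-\frac{N-2}2}\,\frac{\E_\phi\big[|T_0'T_\phi'|\one_{\{Z\ge2a\}}\big]}{\sqrt{1-\gamma^2}}\,d\phi .
\end{align*}
The deterministic prefactor is $e^{N+o(N)}$. By Lemma \ref{lem:det}, \eqref{eq:nondeg} and \eqref{eq:holder}, the right hand side has rate at most
$$1+2\Phi(b)-\inf_{0<\alpha<1}\Big(\frac12\ln g+\frac{a_+^2}V\Big).$$
The claim follows from \eqref{eq:IPhi}, since $V\ge1$ and $b^2\ge a_+^2$.
\end{proof}

\section{Maximization of the two point complexity}\label{sec:max}

We now show that $S(x,\alpha)$ never exceeds a convex combination of $2I(x)$ and $I(x)$.

\begin{theorem}[Two point inequality]\label{thm:ineq}
Let $m>1$ and $\alpha\in(0,1)$. Then $g=m^\theta$ for some $\theta\in[0,1]$, and
$$S(x,\alpha)\le(2-\theta)I(x)\qquad\text{for all }x\in\R .$$
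In particular $S(x,\alpha)\le2I(x)=S(x,0)$ whenever $I(x)\ge0$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{thm:ineq}]
Put $k=\alpha v/u$. All we need to know about the mixture is that
\begin{equation}\label{eq:range}
1\le g\le m\qquad\text{and}\qquad1\le k\le m .
\end{equation}
The lower bounds hold because $K\ge1$. The inequalities of Jensen and Bernoulli give $1-u^2\le1-\alpha^{2m}\le m(1-\alpha^2)$. Also $\alpha v-mu=\E[(K-m)(\alpha^K-\alpha^m)]\le0$. This proves \eqref{eq:range}, and thus $\theta\in[0,1]$.

Multiply the numerator and the denominator of the fraction in the definition \eqref{eq:gV} of $V$ by $(\alpha+u)/(1-\alpha^2)$. The numerator becomes $(g-1)(u+\alpha v)$. Since $(\alpha+u)(1-\alpha u)=\alpha(1-u^2)+u(1-\alpha^2)$, the denominator becomes $\alpha g+u+(\alpha+u)v$. Hence
\begin{equation}\label{eq:identity}
V=1+m+\frac{g-1}{1+\eta},\qquad\text{where }\ \eta=\frac{\alpha g+uv}{u+\alpha v}.
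\end{equation}
By the arithmetic-geometric mean inequality, and because $\sqrt t/(1+t)$ decreases on $[1,\infty)$,
$$\eta\ge\frac{2\sqrt{\alpha guv}}{u+\alpha v}=\frac{2\sqrt{gk}}{1+k}\ge\frac{2\sqrt{gm}}{1+m}.$$
Together with $m+g\ge2\sqrt{gm}$ this gives the central inequality
\begin{equation}\label{eq:key}
1-\frac{1+m}V=\frac{g-1}{m+g+(1+m)\eta}\le\frac{g-1}{4\sqrt{gm}} .
\end{equation}

Next, $\sinh$ is convex on $[0,\infty)$, so
\begin{equation}\label{eq:sinh}
\frac{g-1}{\sqrt g}=2\sinh\Big(\frac\theta2\ln m\Big)\le2\theta\sinh\Big(\frac12\ln m\Big)=\theta\,\frac{m-1}{\sqrt m}.
\end{equation}
Inserting \eqref{eq:key} and \eqref{eq:sinh} into \eqref{eq:S} we obtain
$$S(x,\alpha)\le2I(x)-\theta\Big(\frac12\ln m-\frac{m-1}{4m(m+1)}\,x^2\Big).$$
The bracket is at least $I(x)$, by \eqref{eq:I} and $\Omega\le0$. This proves the claim for $x\ge r_\infty$. For $x<r_\infty$ both sides of it equal $-\infty$.
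\end{proof}

\begin{rem}\label{rem:compare}
The bounds $1\le g\le m$, the use of $\Omega\le0$ and an equivalent form of \eqref{eq:sinh} are from \cite[Section 3]{BS22}. There they reduce the problem to
$$(\alpha+u)(g+mv)+(\alpha g+u)(m+v)\ge4\sqrt{gm}\,(u+\alpha v),$$
which is equivalent to \eqref{eq:key}. Lemmata 3.5--3.9 of that paper show that each summand on the left is at least half of the right hand side. The identity \eqref{eq:identity} amounts to grouping the same eight monomials as
$$(m+g)(u+\alpha v)+(1+m)(\alpha g+uv),$$
and for these two summands the same bound is easy.
\end{rem}

\section{Proof of the main theorem}\label{sec:proof}

It remains to dispose of non-positive overlaps and to combine the estimates.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Both half-lines $D$ in \eqref{eq:none} have $I_D<0$. So \eqref{eq:none} follows from Lemma \ref{lem:first} and Markov's inequality.

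Now let $D$ be a compact interval whose interior meets $(r_\infty,\infty)$. We show that
\begin{equation}\label{eq:general}
\lim_{N\to\infty}\frac1N\ln\E[\Num(D)^2]=\Lambda:=\max\{2I_D,I_D\}.
\end{equation}
The interval $D=[x-\varepsilon,x+\varepsilon]$ with $x\in[r_\infty,r_0]$ is of this kind and has $I_D\ge I(x)\ge0$. Thus \eqref{eq:general} and Lemma \ref{lem:first} imply \eqref{eq:match}.

The lower bound in \eqref{eq:general} follows from Lemma \ref{lem:first}, because $\E[\Num(D)^2]$ is at least $\E[\Num(D)]^2$ and at least $\E[\Num(D)]$. For the upper bound suppose first that $m=1$. Then $H_N$ is a quadratic form with almost surely simple spectrum, and so has exactly two local maxima. Hence $\Num(D)^2\le2\Num(D)$, and Lemma \ref{lem:first} suffices.

Let $m>1$. For unit vectors $\tau_1,\dots,\tau_n\in\R^N$ put $A=\sum_i\tau_i\tau_i^{\mathsf T}$. Then
$$\sum_{i,j}\big(\tau_i\cdot\tau_j+(\tau_i\cdot\tau_j)^2\big)=\Big|\sum_i\tau_i\Big|^2+\tr(A^2)\ge\frac{(\tr A)^2}N=\frac{n^2}N .$$
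On $[-1,1]$ we have $t+t^2\le2\cdot\one_{\{t>0\}}$. Applying this to the local maxima, which are almost surely finite in number, we get for every interval $B$
\begin{equation}\label{eq:positive}
\Num(B)^2\le2N\big(\Num(B)+\Num_2(B)\big).
\end{equation}
Fix $\delta>0$ and cut $D$ into intervals $B_1,\dots,B_\ell$, each of the form $[a,b]$ with either $b\le0$ or $b^2-a_+^2\le\delta$. The Cauchy-Schwarz inequality and \eqref{eq:positive} give
$$\E[\Num(D)^2]\le2N\ell\sum_{j=1}^\ell\big(\E[\Num(B_j)]+\E[\Num_2(B_j)]\big).$$
By Lemma \ref{lem:first}, each $\E[\Num(B_j)]$ has rate at most $I_D\le\Lambda$. By Theorem \ref{thm:ineq} we have $S(b,\alpha)\le\Lambda$ for all $b\in D$ and $\alpha\in(0,1)$, and $S(b,\alpha)=-\infty$ if $b\le0$. So by Lemma \ref{lem:second} each $\E[\Num_2(B_j)]$ has rate at most $\Lambda+\delta$. Letting $\delta\searrow0$ proves \eqref{eq:general}.
\end{proof}

\begin{rem}
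Formula \eqref{eq:general} also covers intervals to the right of $r_0$. There the second moment has the same rate as the first, so the restriction $x\le r_0$ in Theorem \ref{thm:main} cannot be removed.
\end{rem}

\end{document}
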